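\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{a4wide}
\usepackage{hyperref}

\newcommand{\bR}{\mathbb R}
\newcommand{\bN}{\mathbb N}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bC}{\mathbb C}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bA}{\mathbb A}
\newcommand{\bk}{\mathbf k}
\newcommand{\bP}{\mathbf P}
\newcommand{\be}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fr}{\mathfrak r}
\newcommand{\z}{\zeta}
\newcommand{\zMP}{\zeta_{\mathrm{MP}}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\hol}{\operatorname{hol}}
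\newcommand{\ad}{\operatorname{ad}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[$q$-regularisations of multiple zeta values]{Classification of $q$-regularisations of multiple zeta values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $q$-analogues of multiple zeta values with arbitrary numerators. After a twist by Hoffman's exponential, minimal subtraction turns each of them into an extension of multiple zeta values to all integer arguments which respects the quasi-shuffle product and the meromorphic continuation. We determine exactly which extensions arise on any finite set of arguments, and when two polynomial numerators give the same values at negative integers. For the one-parameter family of Ebrahimi-Fard, Manchon and Singer we find the exact set of poles.
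\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The \emph{multiple zeta function} of depth $n$,
\[
 \z(s_1,\ldots,s_n):=\sum_{m_1>\cdots>m_n>0}\frac{1}{m_1^{s_1}\cdots m_n^{s_n}},
\]
converges when $\RE(s_1+\cdots+s_j)>j$ for all $j$. Its values at integer points are the \emph{multiple zeta values} (MZVs). By \cite{AET} it continues meromorphically to $\bC^n$, and its singular set $\cS_n$ consists of the points where
\begin{equation}\label{eq:sing}
 s_1=1,\quad\text{or}\quad s_1+s_2\in\{2,1,0,-2,-4,\ldots\},\quad\text{or}\quad s_1+\cdots+s_j\in\bZ_{\le j}\ \text{ for some } j\ge3.
\end{equation}
The \emph{renormalisation problem} asks for values at all integer points which agree with $\z$ outside $\cS_n$ and multiply as nested sums do, that is, by the quasi-shuffle product.

Guo and Zhang \cite{GZ} constructed such values for arguments that are all positive or all non-positive. Manchon and Paycha \cite{MP} obtained a solution $\zMP$ for arbitrary signs by analytic regularisation. Ebrahimi-Fard, Manchon and Singer \cite{EMS} used a $q$-analogue instead: for $k\in\bN$ and $t\in D:=\{t\in\bC\colon\RE(t)>0\}$ they replaced $m^k$ by a multiple of $q^{kmt}(1-q^m)^k$. Their main theorem says that the resulting numbers $\z_+^{(t)}(\bk)$, defined for strictly negative $\bk$, have the two required properties and are rational functions of $t$ without poles in $D$. They asked which other numerators, in particular which polynomials, may take the place of $q^{kmt}$, and whether different $q$-analogues can be characterised as distinct regularisations.

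With Zhao, the same authors then proved that the solutions of the renormalisation problem form a torsor under an infinite-dimensional group \cite{EMSZ}. Komiyama \cite{Kom} related these solutions to the renormalised values of shuffle type. Neither result tells which solutions come from $q$-analogues. The earlier paper \cite{Zhao} renormalises $q$-MZVs themselves and does not use $q$ as the regulator.

\smallskip
We obtain the following results.
\begin{itemize}
 \item Every choice of numerators solves the renormalisation problem at \emph{all} integer arguments, zeros and mixed signs included. The values $\z_+^{(t)}$ are a special case.
 \item On every finite set of arguments, the solutions obtained in this way are exactly those in one orbit of an explicit group. At negative integers they are characterised by their values in depth one and a reflection identity, and a single polynomial suffices to realise each of them. This polynomial is determined by the set of all its double zeta values, up to the substitution $q\mapsto q^\mu$.
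 \item The poles of the functions $t\mapsto\z_+^{(t)}(\bk)$ on the Riemann sphere form exactly the set $\bQ\cap(-1,0)$. The values at $t=\infty$ are those of Guo and Zhang.
\end{itemize}

\smallskip
Section \ref{sec:q} introduces the $q$-analogues and Section \ref{sec:quasi} the algebraic setting. The results are stated in Section \ref{sec:main} and proved in Sections \ref{sec:proof1}--\ref{sec:proof3}. Section \ref{sec:num} contains examples.

\section{$q$-analogues of MZVs}
\label{sec:q}

A \emph{numerator} is a smooth function $P\colon(0,1]\to\bC$ with $P(1)=1$ such that $x\mapsto P(e^{-x})$ is a Schwartz function on $[0,\infty)$. Examples are $P(v)=v^t$ with $t\in D$, and all polynomials with $P(0)=0$ and $P(1)=1$. A \emph{model} is a family $\bP=(P_k)_{k\in\bZ}$ of numerators. For polynomial numerators at positive arguments see \cite{BK}.

We write $q=e^{-z}$ with $z>0$, and $|\bk|:=k_1+\cdots+k_n$ for $\bk\in\bZ^n$. A model defines the convergent series
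\begin{equation}\label{eq:nested}
 z^{|\bk|}\sum_{m_1>\cdots>m_n>0}\frac{P_{k_1}(q^{m_1})\cdots P_{k_n}(q^{m_n})}{(1-q^{m_1})^{k_1}\cdots(1-q^{m_n})^{k_n}}.
\end{equation}
We put
\[
 f_k(x):=\frac{P_k(e^{-x})}{(1-e^{-x})^k}=:x^{-k}\eta_k(x).
\]
Then $\eta_k$ is a Schwartz function on $[0,\infty)$ with $\eta_k(0)=1$, and every such function occurs.

The series \eqref{eq:nested} satisfy the analogue of $\z(k)\z(l)=\z(k,l)+\z(l,k)+\z(k+l)$ if and only if $\sum_{m>0}(f_kf_l-f_{k+l})(zm)=0$ for all $z>0$. By M\"obius inversion this means $f_kf_l=f_{k+l}$. At negative arguments we are therefore led to the condition
\begin{equation}\label{eq:geom}
 P_{-k}=P^k,\quad\text{i.e.,}\quad f_{-k}=f^k\ \text{ with }\ f(x):=(1-e^{-x})P(e^{-x})\qquad(k\in\bN),
\end{equation}
for one numerator $P$. We call such models \emph{geometric}. For $P(v)=v^t$ the series \eqref{eq:nested} at negative arguments are those of \cite{EMS}, where the variable is our $-z$. No model satisfies $f_0^2=f_0$, so a correction is needed to treat all integers.

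\section{The quasi-shuffle product}
\label{sec:quasi}

Let $\fh$ be the $\bQ$-span of the words in the letters $y_k$, $k\in\bZ$, with empty word $\be$. The product
\[
 y_ku\ast y_lv:=y_k(u\ast y_lv)+y_l(y_ku\ast v)+y_{k+l}(u\ast v)
\]
and the deconcatenation $\Delta$ make $\fh$ a connected filtered Hopf algebra \cite{Hof}. The letters with $k<0$ give a Hopf subalgebra $\fh^-$. Characters form a group under the convolution $\star$.

Let $y_\bk:=y_{k_1}\cdots y_{k_n}$. For a composition $I=(i_1,\ldots,i_r)$ of $n$, the \emph{contraction} $I[\bk]\in\bZ^r$ is obtained by adding the first $i_1$ entries of $\bk$, then the next $i_2$, and so on. A power series $\sum_{i\geq 1}c_is^i$ defines the operator $y_\bk\mapsto\sum_Ic_{i_1}\cdots c_{i_r}y_{I[\bk]}$, and composition of operators corresponds to composition of series \cite{HI}. The operator $\exp_H$ attached to $e^s-1$ is a Hopf algebra isomorphism from the shuffle algebra onto $(\fh,\ast)$ \cite{Hof}.

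Take non-commuting variables $X_k$ and put $X_\bk:=X_{k_1}\cdots X_{k_n}$. The \emph{series} of a linear map $\phi$ on $\fh$ is $\sum_\bk\phi(\exp_Hy_\bk)X_\bk$. Convolution becomes the product of series, and characters correspond to exponentials of Lie series. For a model $\bP$ we let $\psi^\bP$ be the character with series
\begin{equation}\label{eq:Psi}
 \Psi(z):=\cdots e^{a(3)}e^{a(2)}e^{a(1)},\qquad a(m):=\sum_kz^kf_k(zm)X_k=\sum_km^{-k}\eta_k(zm)X_k.
\end{equation}
For instance, $\psi^\bP(y_ky_l)$ is the series \eqref{eq:nested} plus $\frac12z^{k+l}\sum_m(f_kf_l-f_{k+l})(zm)$. The idea of twisting a regularisation by $\exp_H$ is due to Manchon and Paycha \cite{MP}.

\begin{lemma}\label{lem:geom}
If $\bP$ is geometric and $\bk\in(\bZ_{<0})^n$, then $\psi^\bP(y_\bk)$ equals \eqref{eq:nested}.
\end{lemma}
\begin{proof}
On $\fh^-$, the factor $e^{a(m)}$ is the series of the map which sends $\be$ to $1$, $y_k$ to $z^kf_k(zm)$, and longer words to $0$. The convolution of these maps is \eqref{eq:nested}.
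\end{proof}

For $\bk\in\bZ^n$ let $d(\bk):=n-|\bk|$. We call $\bk$ \emph{resonant} if $\bk=(1)$, or if $n\ge2$ and $d(\bk)\in2\bN_0$. Concatenation preserves resonance. Hence
\[
 \cR:=\{\text{characters }\alpha\colon\fh\to\bC\ \colon\ \alpha(\exp_Hy_\bk)=0\text{ for all non-empty non-resonant }\bk\}
\]
is a group.

\section{Renormalisation of MZVs}
\label{sec:main}

Let $\cA:=\bC[T][z^{-1},z]\!]$, and let $\pi$ be the projection onto $\cA_-:=z^{-1}\bC[T][z^{-1}]$ along $\cA_+:=\bC[T][\![z]\!]$. As in \cite{GZ}, the variable $T$ stands for $-\log z$.

\begin{theorem}[\cite{CK,Man}]\label{theo:CK}
Every character $\psi\colon\fh\to\cA$ factors uniquely as $\psi=\psi_-^{\star(-1)}\star\psi_+$, where $\psi_\pm$ are characters which map non-empty words into $\cA_\pm$.
\end{theorem}

We show in Lemma \ref{lem:fact} that each $\psi^\bP(y_\bk)$ has an asymptotic expansion in $\cA$ as $z\searrow0$. The \emph{renormalised MZVs} of the model are
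\[
 \z_+^\bP(\bk):=\psi_+^\bP(y_\bk)\big|_{z=0,\,T=0}\qquad(\bk\in\bZ^n).
\]
For a geometric model we denote their restriction to $\fh^-$ by $\z_+^P$. By Lemma \ref{lem:geom}, the choice $P(v)=v^t$ gives the values $\z_+^{(t)}$ of \cite{EMS}.

The character $\zMP$ is defined in the same way, with a complex parameter $\lambda$ in place of $z$. One starts from the meromorphic continuation of the product $\Psi^\an(\lambda)$ formed as in \eqref{eq:Psi} with
\begin{equation}\label{eq:an}
 a(m)=\sum_km^{-k-\lambda}X_k .
\end{equation}
It satisfies $\zMP(\bk)=\z(\bk)$ for all $\bk\in\bZ^n\setminus\cS_n$; see \cite[Theorem 8]{MP} and \cite[Section 4]{EMSZ}.

\begin{theorem}\label{theo:main}
Let $\bP$ be any model.
\begin{enumerate}[a)]
 \item We have $\z_+^\bP(\bk)=\z(\bk)$ for all $\bk\in\bZ^n\setminus\cS_n$.
 \item The values $\z_+^\bP$ satisfy the quasi-shuffle product for arguments of any sign. More precisely, $\z_+^\bP\in\cR\star\zMP$.
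 \item For all $\bk\in(\bZ_{<0})^n$ the character $\phi=\z_+^\bP$ satisfies the reflection identity
 \begin{equation}\label{eq:refl}
  \sum_I\phi(I[\bk])=(-1)^{n+|\bk|}\phi(\bk),
 \end{equation}
 where $I$ runs through all compositions of $n$.
\end{enumerate}
\end{theorem}

The next theorem shows that there are no further constraints, and that different polynomials are different regularisations.

\begin{theorem}\label{theo:class}
\begin{enumerate}[a)]
 \item Let $\phi\in\cR\star\zMP$. For every finite set of integer arguments there is a model $\bP$ with polynomial numerators such that $\z_+^\bP=\phi$ on this set.
 \item Let $\phi\colon\fh^-\to\bC$ be a character which satisfies \eqref{eq:refl} and $\phi(-k)=\z(-k)$ for $k\in\bN$. For every finite set of negative arguments there is a polynomial numerator $P$ such that $\z_+^P=\phi$ on this set.
 \item Let $P,\tilde P$ be polynomial numerators, and let $F=(1-v)P$ and $\tilde F=(1-v)\tilde P$ have degrees $N$ and $\tilde N$. Then $\z_+^P=\z_+^{\tilde P}$ if and only if this holds in depth two, if and only if $NF(v^{\tilde N})=\tilde N\tilde F(v^N)$.
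\end{enumerate}
\end{theorem}

The restriction to finite sets in b) cannot be removed, even if all numerators are allowed; see Remark \ref{rem:growth}. Our last theorem gives the exact domain of the family of \cite{EMS}.

\begin{theorem}\label{theo:t}
\begin{enumerate}[a)]
 \item For $\bk\in(\bZ_{<0})^n$ the function $t\mapsto\z_+^{(t)}(\bk)$ lies in $\bQ(t^2+t)$. It is regular at $t=\infty$, where it takes the Guo--Zhang value.
 \item A point of $\bC\cup\{\infty\}$ is a pole of one of these functions if and only if it belongs to $\bQ\cap(-1,0)$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:proper}
There are solutions of the renormalisation problem which do not come from any model.
\end{corollary}
\begin{proof}
The sets of values excluded in \eqref{eq:sing} increase with $j$. Hence prefixes and contractions of non-singular indices are non-singular, as noted in \cite{EMSZ}. The character $\alpha$ with series $\exp[X_{-1},[X_{-1},X_{-2}]]$ therefore vanishes at all non-singular indices, and $\alpha\star\z_+^\bP$ is a solution. It agrees with $\z_+^\bP$ in depth at most two, but not at $(-1,-1,-2)$. So it violates \eqref{eq:refl}.
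\end{proof}

\section{Proof of Theorem \ref{theo:main}}
\label{sec:proof1}

We replace the product \eqref{eq:Psi} by the solution of a differential equation whose coefficients lie in a small Lie algebra. The first lemma is an instance of the modified equations of numerical analysis, where the parity property of symmetric schemes is classical \cite[Chapter IX]{HLW}.

Fix a finite set $K\subset\bZ$ and $n\in\bN$. We work in the finite-dimensional algebra $\bA$ obtained by discarding the $X_k$ with $k\notin K$ and all words of length greater than $n$. Any finite set of values of a character is determined by such a truncation of its series. Put
\[
 \kappa:=1+\max_{k\in K}|k|,\qquad c:=n(\kappa+1).
\]
Let $\fg\subset\bA$ be the nilpotent Lie algebra generated by the $X_k$. For a Lie monomial $L$ in $X_{k_1},\ldots,X_{k_p}$ we set $d(L):=d(k_1,\ldots,k_p)$. Let $\fl\subset\fg[z,z^{-1}]$ be the Lie algebra spanned by
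\[
 z^{k-1}X_k\quad(k\in K)\qquad\text{and}\qquad z^eL\quad(L\text{ of length}\ge2,\ e+d(L)\in2\bN_0).
\]
Its part $\fr$ of degree zero in $z$ is spanned by the resonant Lie monomials. Thus $\exp\fr$ is the truncation of $\cR$.

We write the decomposition of Theorem \ref{theo:CK} as $\Phi=\Phi_-^{-1}\Phi_+$. By uniqueness,
\begin{equation}\label{eq:rules}
 (\Phi\Phi')_+=(\Phi_+\Phi')_+,\qquad (s\,\Phi\,\Xi)_+=s\,\Phi_+\,\Xi
\end{equation}
if $s$ is independent of $z$ and $\Xi$ has no pole. If $\log\Phi$ lies in a $\pi$-stable Lie algebra, then so do $\log\Phi_\pm$. Indeed, the Baker--Campbell--Hausdorff formula solves $\Phi=e^{\pi Y}e^{(\Id-\pi)Y}$ for $Y$ by a finite iteration inside that algebra.

The \emph{transport} $U(m,m')$ of a Lie algebra valued function $\Omega$ is defined by $\partial_mU=\Omega(m)U$ and $U(m',m')=1$. It is a sum of iterated integrals, and it lies in the corresponding group.

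Consider now the free Lie algebra on symbols $a,a',a'',\ldots$, with the derivation $\partial\colon a^{(j)}\mapsto a^{(j+1)}$. It is graded by the length $p$ and by the total number $j$ of derivatives, which we call the \emph{order}. We complete it for both gradings. For an element $\Omega$ let $\cU(\Omega)$ be the transport of $s\mapsto e^{s\partial}\Omega$ from $-\frac12$ to $\frac12$. Put
\[
 \beta:=\frac12\coth\frac\partial2-\frac1\partial,\qquad b:=\beta a=\sum_{i\ge1}\frac{B_{2i}}{(2i)!}a^{(2i-1)},\qquad a_\pm:=e^{\pm\partial/2}a,\qquad b_\pm:=e^{\pm\partial/2}b,
\]
where the $B_{2i}$ are the Bernoulli numbers.

\begin{lemma}\label{lem:EM}
There is a unique Lie series $\Omega$ with
\begin{equation}\label{eq:EM}
 \cU(\Omega)=e^{-b_+}e^{a_+/2}e^{a_-/2}e^{b_-}.
\end{equation}
Its part of length one is $a$. Its part of length two is $\frac12[a,b]$ modulo the image of $\partial$. Its component of length $p$ and order $j$ vanishes unless $p+j$ is odd.
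\end{lemma}

\begin{proof}
The Lie series $\log\cU(\Omega)$ equals $\frac{\sinh(\partial/2)}{\partial/2}\Omega$ plus terms of higher degree in $\Omega$. Existence and uniqueness follow by induction on the length. In length one the right-hand side of \eqref{eq:EM} is $(\cosh(\partial/2)-2\beta\sinh(\partial/2))a=\frac{\sinh(\partial/2)}{\partial/2}a$, so $\Omega_1=a$.

Modulo the image of $\partial$ we have $[\varphi(\partial)a,\chi(\partial)a]\equiv[a,\varphi(-\partial)\chi(\partial)a]$, and only the odd part of $\varphi(-\partial)\chi(\partial)$ contributes. Taking logarithms in \eqref{eq:EM} gives in length two
\[
 \Omega_2+\frac12\Big[a,\frac{\partial-\sinh\partial}{\partial^2}a\Big]\equiv\frac12\Big[a,\big(\beta+e^{-\partial}(\beta+\tfrac12)^2\big)a\Big].
\]
The odd part of the series on the right is $\beta+(\partial-\sinh\partial)/\partial^2$. Hence $\Omega_2\equiv\frac12[a,b]$.

The automorphism $\iota\colon a^{(j)}\mapsto(-1)^{j+1}a^{(j)}$ anticommutes with $\partial$. It sends $a_\pm$ to $-a_\mp$ and $b_\pm$ to $b_\mp$, so it inverts the right-hand side of \eqref{eq:EM}. Since $\iota\,\cU(\Omega)=\cU(-\iota\Omega)^{-1}$, uniqueness gives $\iota\Omega=-\Omega$. This is the last claim.
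\end{proof}

Fix $J\ge c+2$. From now on we truncate $\Omega$ and $b$ at order $J$ and substitute a $\fg$-valued function $a(m)$. We denote the transport of $\Omega$ by $U$ in the case \eqref{eq:Psi}, and by $U^\an$ in the case \eqref{eq:an}.

\begin{lemma}\label{lem:compare}
For $0<z\le1$, and for $\RE(\lambda)$ large, we have
\[
 \Psi(z)=U(\infty,1)\,C(z),\qquad\Psi^\an(\lambda)=U^\an(\infty,1)\,C^\an(\lambda).
\]
Here $C$ is $J-c-1$ times continuously differentiable on $[0,1]$, the function $C^\an$ is holomorphic for $\RE(\lambda)>-1$, and $C(0)=C^\an(0)$.
\end{lemma}

\begin{proof}
The difference
\[
 r_N:=e^{-b(N+1)}e^{a(N+1)/2}e^{a(N)/2}e^{b(N)}-U(N+1,N)
\]
is a finite sum of integrals of products $a^{(j_1)}(N+s_1)\cdots a^{(j_p)}(N+s_p)$ against fixed finite measures on $[0,1]^p$. Apply Taylor's formula with integral remainder at $N+\frac12$. By \eqref{eq:EM} all terms of order at most $J$ cancel. So $r_N$ has such an expression in which always $j_1+\cdots+j_p>J$.

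Put $H_N:=e^{a(N)/2}e^{a(N-1)}\cdots e^{a(1)}$ and $C_N:=U(N,1)^{-1}e^{-b(N)}H_N$. Then
\[
 C_{N+1}-C_N=U(N+1,1)^{-1}\,r_N\,e^{-b(N)}H_N.
\]
We have $\partial_z^i\partial_m^ja=O(m^{\kappa+i-j})$, uniformly for $m\ge1$ and $0\le z\le1$. Each of the at most $n$ letters of a word contributes one derivative of $a$ and at most one summation or integration. Hence $\partial_z^i(C_{N+1}-C_N)=O(N^{c+i-J-1})$, and $C:=\lim C_N$ has the stated regularity. For $z>0$ the function $a$ and its derivatives decrease rapidly, and the first formula follows.

The same estimate with $i=0$ holds for \eqref{eq:an}, locally uniformly in $\RE(\lambda)>-1$. Finally, the two functions $a$ coincide at $z=0$ and $\lambda=0$.
\end{proof}

A term of $\Omega$ of order $j$ in the letters $k_1,\ldots,k_p$ has, in the two cases, the form
\begin{equation}\label{eq:terms}
 m^{-1-e}g(zm)L\qquad\text{and}\qquad m^{-1-e-p\lambda}\rho(\lambda)L,\qquad e:=k_1+\cdots+k_p+j-1.
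\end{equation}
Here $g$ is a Schwartz function, $\rho$ is a polynomial, and $g(0)=\rho(0)$. Since $e+d(L)=p+j-1$, Lemma \ref{lem:EM} shows that $z^eL\in\fl$.

We first simplify the analytic case. A term with $e\ne0$ is removed by the gauge transformation $\Omega\mapsto G^{-1}\Omega G-G^{-1}\partial_mG$ with
\[
 G=\exp\Big(-\frac{m^{-e-p\lambda}\rho(\lambda)}{e+p\lambda}L\Big).
\]
This creates only longer terms of the same form, with $\rho$ now rational and regular at $\lambda=0$. After finitely many steps we obtain a product $G_\lambda(m)$ of such exponentials which transforms $\Omega$ into $\sum_pm^{-1-p\lambda}\nu_p(\lambda)$ with $\nu_p(\lambda)\in\fr$. We put
\[
 \nu:=\sum_p\nu_p(0)\in\fr,\qquad Z_0:=G_0(1)^{-1}C^\an(0).
\]
These elements do not depend on the model.

\begin{lemma}\label{lem:MP}
The series of $\zMP$ lies in $\exp(\fr)Z_0$.
\end{lemma}
\begin{proof}
For $\RE(\lambda)$ large, $G_\lambda(m)\to1$ as $m\to\infty$. Thus $\Psi^\an(\lambda)=\Theta(\lambda)G_\lambda(1)^{-1}C^\an(\lambda)$, where $\Theta$ is the transport of $\sum_pm^{-1-p\lambda}\nu_p(\lambda)$ from $1$ to $\infty$. It is rational in $\lambda$ and has values in $\exp\fr$. By \eqref{eq:rules} the series of $\zMP$ is $\Theta_+(0)Z_0$.
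\end{proof}

For a model we pass to the variable $x=zm$. The function $\omega(x):=z^{-1}\Omega(x/z)$ is a finite sum of terms $x^{-1}(z/x)^eg(x)L$, and we regard it as $\fl$-valued. Let $W(x)\in\exp\fl$ be its transport from $x$ to $\infty$.

\begin{lemma}\label{lem:fact}
The coefficients of $\Psi(z)$ have asymptotic expansions in $\cA$. The series of $\z_+^\bP$ is
\begin{equation}\label{eq:fact}
 \Gamma_+(0)\,Z_0,\qquad\text{where}\quad\Gamma:=W(1)V(1)\in\exp\fl
\end{equation}
and $V(1)\in\exp\fl$ depends only on the restrictions of the $\eta_k$ to $[0,1]$. The coefficients of $W(1)$ and $V(1)$ are continuous polynomial functionals of the $\eta_k$, for the Schwartz topology and the topology of $C^\infty[0,1]$ respectively.
\end{lemma}

\begin{proof}
We construct a solution $V$ of $\partial_xV=\omega V$ on $(0,1]$. Let $\omega^0$ be obtained from $\omega$ by replacing each $g(x)$ by $g(0)$. By \eqref{eq:terms}, the function $V^0(x):=G_0(x/z)x^\nu\in\exp\fl$ solves $\partial_xV^0=\omega^0V^0$.

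Let $\cF:=C^\infty[0,1][\log x]$. For $i\in\bZ$, every function in $x^{i-1}\cF$ has a primitive in $x^i\cF$. For $i\geq1$ we integrate from $0$. For $i\le0$ we first split off a Taylor polynomial and integrate its monomials without constant terms. This operation is linear and continuous.

Let $\fn$ be the Lie algebra spanned by the functions $x\,(z/x)^eg(x)L$ with $g\in\cF$ and $z^eL\in\fl$. It contains $x(\omega-\omega^0)$ and is stable under conjugation by $V^0$. With $V=V^0e^S$ our equation becomes Magnus' equation
\[
 \partial_xS=\frac{\ad S}{e^{\ad S}-1}\big((V^0)^{-1}(\omega-\omega^0)V^0\big).
\]
Using the above primitives, we solve it with $S\in\fn$ by induction on the length. This defines $V$. The last assertion of the lemma follows from the construction.

By Lemma \ref{lem:compare} we now have, for $0<z\le1$,
\begin{equation}\label{eq:exact}
 \Psi(z)=\Gamma(z)\,\Xi(z),\qquad\Xi(z):=V(x)^{-1}\big|_{x=z}\,C(z)=e^{-S}\big|_{x=z}\,e^{T\nu}G_0(1)^{-1}C(z).
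\end{equation}
The coefficients of $S|_{x=z}$ lie in $z\cF$. The Laurent polynomial $\Gamma$ has a pole of order at most $c$, whatever $J$ is. As $J$ can be taken arbitrarily large, $\Psi$ has a complete expansion in $\cA$.

For fixed $J$, the factor $\Xi=\Gamma^{-1}\Psi$ therefore has a complete expansion too. By \eqref{eq:exact} this expansion has no pole, and its constant term is $e^{T\nu}Z_0$. Now \eqref{eq:rules} gives
\begin{equation}\label{eq:T}
 \Psi_+\big|_{z=0}=\Gamma_+(0)\,e^{T\nu}Z_0,
\end{equation}
and we put $T=0$.
\end{proof}

\begin{lemma}\label{lem:neg}
If $K\subset\bZ_{<0}$, then $Z_0=\exp\sum_{k\in K}\z(k)X_k$. Moreover, $\z_+^P$ does not change when $f(x)$ in \eqref{eq:geom} is replaced by $f(\mu x)/\mu$ with $\mu>0$.
\end{lemma}
\begin{proof}
At $\lambda=0$ the function $a$ is a polynomial in $m$ of degree less than $\kappa$, and $a(0)=0$. Hence $r_N=0$ for all $N\ge0$, and $C^\an(0)=C_1=U^\an(1,0)e^{-b(0)}$. Only terms with $e<0$ occur in $\Omega$. So $\nu=0$, $G_0(0)=1$ and $G_0(1)=U^\an(1,0)$. Thus $Z_0=e^{-b(0)}$, and the formula follows from $\z(-k)=-B_{k+1}/(k+1)$.

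The rescaling of $f$ replaces $z$ by $\mu z$ and $T$ by $T-\log\mu$. This substitution commutes with $\pi$, and \eqref{eq:T} does not depend on $T$ since $\nu=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
Since $\Gamma_+(0)\in\exp\fr$ in every truncation, Lemmas \ref{lem:MP} and \ref{lem:fact} give $\z_+^\bP=\alpha\star\zMP$ with $\alpha\in\cR$. This is b).

Let $\bk\notin\cS_n$. All contractions of non-empty prefixes of $\bk$ are non-singular, and hence non-resonant by \eqref{eq:sing}. So $\alpha$ vanishes on these prefixes, and $\z_+^\bP(\bk)=\zMP(\bk)=\z(\bk)$. This is a).

For c) let $K\subset\bZ_{<0}$, and let $\sigma$ be the automorphism $X_\bk\mapsto(-1)^{d(\bk)}X_\bk$. Conjugating $s\mapsto-s$ by $e^s-1$ gives $-s/(1+s)$. Hence $\sigma$ sends the series of $\phi$ to the series of $\bk\mapsto(-1)^{d(\bk)}\sum_I\phi(I[\bk])$, and \eqref{eq:refl} expresses invariance under $\sigma$. For negative letters $d$ is positive, so $\fr$ consists of the $\sigma$-invariant elements of $\fg$ without terms of length one. The element $Z_0$ is $\sigma$-invariant because $\z$ vanishes at negative even integers. Therefore
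\begin{equation}\label{eq:orbit}
 \exp(\fr)Z_0=\{\Phi\in\exp\fg\ \colon\ \sigma\Phi=\Phi,\ \text{and the coefficient of each $X_k$ is $\z(k)$}\},
\end{equation}
which proves c).
\end{proof}

\section{Proof of Theorem \ref{theo:class}}
\label{sec:proof2}

We prove a) and b) together. In case a), a \emph{perturbation} is a family $h=(h_k)_{k\in K}$ of complex valued functions in $C_c^\infty(\bR)$. In case b) we assume $K\subset\bZ_{<0}$, a perturbation is a single such function $h$, and we put $h_{-k}:=h^k$. Let $\hol(h)\in\exp\fl$ be the transport over $\bR$ of the function $\Omega$ attached to $a(m)=\sum_kz^kh_k(zm)X_k$. It does not change when $h$ is translated. We will show that $\hol$ takes all values in $\exp\fr$.

\begin{lemma}\label{lem:indep}
Let $j\ge w$ be odd. The functionals $h\mapsto\int_\bR h^k(h^l)^{(j)}dx$ with $1\le k<l$ and $k+l=w$ are linearly independent on $C_c^\infty(\bR)$.
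\end{lemma}
\begin{proof}
Suppose that a combination with coefficients $c_k$ vanishes. Its first variation gives $\sum_kc_k\big(kh^{k-1}(h^l)^{(j)}-lh^{l-1}(h^k)^{(j)}\big)=0$ for all $h$. Put $p(v):=\sum_kc_k(kv^l-lv^k)$ and take $h(x)=1+s(e^x-1)$ near $x=0$. Evaluating at $0$ we get
\[
 \sum_{r=1}^jS(j,r)\,p^{(r)}(1)\,s^r=0
\]
for all $s$, where the Stirling numbers $S(j,r)$ are positive. As $\deg p<j$, the polynomial $p$ is constant. So all $c_k$ vanish.
\end{proof}

\begin{lemma}\label{lem:hol}
The values of $\hol$ form a unipotent algebraic group $M$ which contains $\exp\fr$. There is a finite-dimensional space $E$ of perturbations such that $\hol\colon E\to M$ takes each value at some point where it is a submersion.
\end{lemma}

\begin{proof}
The first part is Chevalley's argument for groups generated by irreducible varieties. The finitely many elements $z^eL$ occurring in $\omega$ generate a finite-dimensional nilpotent Lie algebra. On each finite-dimensional space $E_0$ of perturbations, $\hol$ is a polynomial map into the corresponding group. Choose $E_0$ so that the Zariski closure $M$ of $\hol(E_0)$ has maximal dimension. These closures are irreducible, so $M$ contains every $\hol(h)$.

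If the support of $h'$ lies to the right of that of $h$, then $\hol(h'+h)=\hol(h')\hol(h)$. Hence $M$ is a closed submonoid, and therefore a subgroup $\exp\fm$ with $\fm\subset\fl$. There is a dense open subset $O\subset M$ each point of which is attained by $\hol|_{E_0}$ at a submersive point. Since $M=O\cdot O$, we may take for $E$ the sum of $E_0$ and a distant translate of $E_0$.

It remains to prove $\fr\subset\fm$. For $\mu>0$ the substitutions $h_k(x)\mapsto\mu^kh_k(\mu x)$ and $h_k\mapsto\mu^kh_k$ are allowed in both cases. They act by $z\mapsto\mu z$ and $X_k\mapsto\mu^kX_k$. So $\fm$ is graded by the degree in $z$ and by the sum of the letters.

The part of length one of $\log\hol(h)$ is $\sum_kz^{k-1}X_k\int h_k$. By Lemma \ref{lem:EM}, the coefficient of $[X_k,X_l]$ is a multiple of $z^{k+l-2}$ plus
\[
 \sum_{j\le J\text{ odd}}\frac{B_{j+1}}{(j+1)!}\,z^{k+l+j-1}\int_\bR h_k\,h_l^{(j)}\,dx.
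\]
Taking graded components and linear combinations, we find in $\fm$ elements
\begin{equation}\label{eq:gens}
 z^{k-1}(X_k+\text{longer terms}),\qquad z^{k+l+j-1}([X_k,X_l]+\text{longer terms}).
\end{equation}
In case a) this holds for all odd $j\le J$, because the $h_k$ are independent. In case b) it holds for all odd $j$ with $|k|+|l|\le j\le J$, by Lemma \ref{lem:indep}.

The algebra $\fr$ is spanned by resonant monomials $L=[X_{k_1},[\ldots,[X_{k_{p-1}},X_{k_p}]]]$. If $d(L)=0$, we form the same bracket of elements of the first kind in \eqref{eq:gens}. If $d(L)>0$, we use for the innermost bracket an element of the second kind with $j=d(L)-1$. This $j$ is odd and less than $J$, and in case b) it exceeds $|k_{p-1}|+|k_p|$. Either way we obtain an element $L+\text{longer terms}$ of $\fm$ which has degree zero in $z$. The longer terms lie in $\fr$ since $\fm\subset\fl$. Descending induction on the length gives $\fr\subset\fm$.
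\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:class} a) and b)]
Choose a truncation which determines the given finite set of values. The series $\Phi$ of $\phi$ lies in $\exp(\fr)Z_0$, by Lemma \ref{lem:MP} in case a) and by \eqref{eq:orbit} in case b).

Take a geometric model whose functions $f_k$ vanish for $x\ge1$. Translate $E$ so that its elements are supported in $(1,\infty)$. For $h\in E$ the functions $f_k+h_k$ define a model. In case b) it is geometric, since $(f+h)^k=f^k+h^k$. By Lemma \ref{lem:fact} its renormalised series is the image of $\hol(h)$ under the polynomial map
\[
 M\to\exp(\fr)Z_0,\qquad s\mapsto(sV(1))_+(0)\,Z_0.
\]
On $\exp\fr$ this map is a right translation, by \eqref{eq:rules}. So by Lemma \ref{lem:hol} the composite $E\to\exp(\fr)Z_0$ takes the value $\Phi$ at a point where it is a submersion.

The numerators in this family have the form $v+v(1-v)\varphi(v)$, where $\varphi\in C^\infty[0,1]$ depends affinely on $h\in E$. In case b) we consider only the one numerator $P$. Approximate the finitely many functions which describe this affine dependence by polynomials, in the topology of $C^\infty[0,1]$. The corresponding $\eta_k$ converge in the Schwartz topology. By Lemma \ref{lem:fact} we obtain polynomial maps $E\to\exp(\fr)Z_0$ of bounded degree which converge to the original one. By the inverse function theorem they eventually take the value $\Phi$.
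\end{proof}

For c), and again in Section \ref{sec:proof3}, we need an explicit formula. Let $f$ be as in \eqref{eq:geom}. For $k,l\in\bN$ and $r\in\bN_0$ put
\[
 u_r:=\sum_{i=0}^r\binom ri2^{-i}\,y_{-k-il}\,\big(y_{-l}^{\ast(r-i)}\big),\qquad
 \Sigma(z,x):=\int_0^xf^l+\sum_{i\ge1}\frac{B_{2i}}{(2i)!}z^{2i}(f^l)^{(2i-1)}(x).
\]
We write $[z^i]$ for the coefficient of $z^i$.

\begin{lemma}\label{lem:explicit}
If $r=1$ or $l$ is even, then
\[
 \z_+^P(u_r)-[z^{k+1+r(l+1)}]\int_0^\infty f(x)^k\,\Sigma(z,x)^r\,dx
\]
does not depend on $P$. In particular, for even $w=k+l$ there are constants $c_{k,l}$ with
\begin{equation}\label{eq:depth2}
 \z_+^P(-k,-l)=c_{k,l}+\frac{B_{w+2}}{(w+2)!}\int_0^\infty f^k\,(f^l)^{(w+1)}\,dx.
\end{equation}
\end{lemma}

\begin{proof}
Put $\psi:=\psi^\bP$, $\chi(m):=f(zm)/z$ and $u:=\sum_ru_rs^r/r!$. By Lemma \ref{lem:geom},
\[
 \psi(u)=\sum_{m>0}\chi(m)^k\exp\Big(s\sum_{0<m'<m}\chi(m')^l+\frac s2\chi(m)^l\Big).
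\]
By the Euler--Maclaurin formula the exponent has the expansion $s(z^{-l-1}\Sigma(z,zm)+\varrho)$, uniformly in $m$. Here $\varrho:=-z^{-l-1}\Sigma(z,0)$ lies in $\z(-l)+z\bC[\![z]\!]$. Likewise $\psi(y_{-l})=z^{-l-1}\int_0^\infty f^l+\varrho$.

We have $\Delta u=\be\otimes u+u\otimes\exp_\ast(sy_{-l})$. So $\psi_+=\psi_-\star\psi$ gives
\[
 e^{-s\varrho}\psi_+(u)=\sum_{m>0}\chi(m)^k\exp\big(sz^{-l-1}\Sigma(z,zm)\big)+\psi_-(u)\exp\Big(sz^{-l-1}\int_0^\infty f^l\Big).
\]
The last term has coefficients in $\cA_-$. Apply the Euler--Maclaurin formula to the sum over $m$. Since $\chi(m)\in m+z\bC[m][\![z]\!]$, the boundary terms at $m=0$ have no pole in $z$, and their constant term does not depend on $P$. It remains to compare the coefficients of $z^0s^r$. The factor $e^{-s\z(-l)}$ is $1$ for even $l$, and for $r=1$ it contributes only the constant $-\z(-k)\z(-l)$.
\end{proof}

The first step of the next proof uses the monodromy of Cauchy integrals, as in the polynomial moment problem \cite{PRY}.

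\begin{proof}[Proof of Theorem \ref{theo:class} c)]
By Lemma \ref{lem:neg} we may replace $F$ and $\tilde F$ by $F(v^{\tilde N})/\tilde N$ and $\tilde F(v^N)/N$. So it suffices to prove that $F=\tilde F$ if both have the same degree $N$ and give the same values in depth two. We say that a quantity is \emph{shared} if it is the same for $F$ and $\tilde F$. We write $v=e^{-x}$, so that $f=F(v)$ and $f'=p(v)$ for a polynomial $p$ with $p(0)=0$ and $p(1)=1$.

\smallskip\noindent\emph{Step 1: monodromy.}
The integrals in \eqref{eq:depth2} are shared. This includes $k=0$ and $l=0$, where they equal $-w!$ and $0$. Put
\[
 \Lambda(x,\tau):=\frac{f(x+\tau f(x))-f(x)}{\tau f(x)}=\sum_{i\ge0}\frac{f^if^{(i+1)}}{(i+1)!}\tau^i.
\]
For $\rho,j\ge0$ the binomial formula gives
\begin{equation}\label{eq:moments}
 \int_0^\infty[\tau^{\rho+1}]\Lambda^j\,\frac{dx}f=\frac1{(\rho+j+1)!}\sum_{l=0}^j(-1)^{j-l}\binom jl\int_0^\infty f^{\rho+j-l}(f^l)^{(\rho+j+1)}dx,
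\end{equation}
and this is shared when $\rho+j$ is even. For large $|\xi|$ let
\[
 \Phi_\rho(\xi):=\int_0^\infty[\tau^{\rho+1}]\frac1{\xi-\Lambda}\,\frac{dx}f.
\]
Then $\Phi_\rho(\xi)-(-1)^\rho\Phi_\rho(-\xi)$ is shared.

The integrand of $\Phi_\rho$ is a polynomial in $v$ and $\xi$ times $dv/(\xi-p(v))^{\rho+2}$. Let $v_i(\xi)$ be the roots of $p(v)=\xi$, and let $R_{i,\rho}(\xi)$ be the residues there. By partial fractions, $\Phi_\rho$ is an algebraic function plus $\sum_iR_{i,\rho}\log\frac{v_i}{v_i-1}$.

Fix a path from the neighbourhood of $\infty$ to the neighbourhood of $1$ which avoids the finitely many singularities of all these functions of $\pm\xi$, for both $F$ and $\tilde F$. Continue along it, and then turn around $\xi=1$ a number $M_0$ of times chosen so that all algebraic functions return to themselves. Let $v_1,\ldots,v_r$ be the roots which tend to $1$ as $\xi\to1$. Their logarithms change by $-2\pi\mathrm iM_0/r$. No other logarithm in $\Phi_\rho(\pm\xi)$ changes, because $p(0)=0$ and $p(1)=1$. Writing $\langle\cdot\rangle$ for the mean over $i=1,\ldots,r$, we conclude that $\langle R_{i,\rho}\rangle$ is shared. By continuation back along the path, this also holds for large $\xi$.

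Let $x_i(\xi,\tau)$ be the solution of $\Lambda=\xi$ with $e^{-x_i(\xi,0)}=v_i(\xi)$, and put $Q_i:=\partial_\xi x_i/f(x_i)$. The residue of $dx/(f\cdot(\xi-\Lambda))$ at $x_i$ is $-Q_i$, so $R_{i,\rho}=-[\tau^{\rho+1}]Q_i$. Hence
\begin{equation}\label{eq:diff}
 \langle Q_i\rangle-\langle\tilde Q_i\rangle\quad\text{is an algebraic function of $\xi$ alone.}
\end{equation}

\smallskip\noindent\emph{Step 2: expansion at infinity.}
Let $\xi$ be large in a narrow sector. Then $F(v_i)\sim-\xi/N$, and the corresponding inverse branch of $u=f(x)$ has the form
\[
 x=g_i(u)=\text{const}-\frac1N\big(\log u+\gamma_i(u)\big),
\]
where $\gamma_i$ is a convergent series in $u^{-1/N}$ without constant term. For small $\tau\xi$ we use the coordinates $\ell:=\log(1+\tau\xi)$ and $u_0:=-\ell/(N\tau)$. Put $A_i(u):=\gamma_i(e^\ell u)-\gamma_i(u)$. The equation $\Lambda=\xi$ reads $g_i((1+\tau\xi)u)-g_i(u)=\tau u$, that is, $u=u_0+u_0A_i(u)/\ell$. Differentiating the first form in $\xi$ and applying Lagrange's inversion formula to the second, we get
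\begin{equation}\label{eq:Lagrange}
 Q_i=\frac{g_i'(u)g_i'(e^\ell u)}{1-u_0A_i'(u)/\ell}=\sum_{m\ge0}\frac{u_0^m}{m!\,\ell^m}\,\partial_u^m\Big(g_i'(u)g_i'(e^\ell u)A_i(u)^m\Big)\Big|_{u=u_0}.
\end{equation}
The series converges for large $u_0$, since $A_i/\ell=O(u^{-1/N})$. Its $m$-th term is $O(u_0^{-2-m/N})$. Thus only powers $u_0^{-\alpha}$ with $\alpha\ge2$ occur, and the coefficient of each is a polynomial in $\ell^{-1}$ and $e^{-\ell/N}$.

On the other hand $\xi=-Nu_0(e^\ell-1)/\ell$. So the coefficient of $u_0^{-\alpha}$ in \eqref{eq:diff} is a constant multiple of $(\ell/(e^\ell-1))^\alpha$. This function becomes unbounded when continued towards $\ell=2\pi\mathrm i$, so the constant is zero. Hence the difference \eqref{eq:diff} vanishes.

The functions $\ell$ and $e^{\ell/N}$ are algebraically independent, and $u^m\partial_u^m$ is injective on series in negative powers of $u$. So \eqref{eq:Lagrange} shows that
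\[
 \big\langle g_i'(u)\,g_i'(e^\ell u)\,A_i(u)^m\big\rangle
\]
is shared for every $m\ge0$. Suppose that $A_1$ differs from all $\tilde A_i$ as a function of $(u,\ell)$. Vandermonde's determinant then shows that the sum of $g_i'(u)g_i'(e^\ell u)$ over those $i\le r$ with $A_i=A_1$ is zero. This is impossible, because each summand is asymptotic to $e^{-\ell}/(Nu)^2$.

After renumbering we thus have $A_1=\tilde A_1$, and so $g_1'=\tilde g_1'$. Now $u=F(v_1(\xi))$ is the solution of $g_1'(u)=1/\xi$ near $-\xi/N$. Therefore $F(v_1)=\tilde F(\tilde v_1)$. Differentiation gives $\xi\,dv_1/v_1=\xi\,d\tilde v_1/\tilde v_1$, so $v_1/\tilde v_1$ is constant. Continuing to $\xi=1$ we see that the constant is $1$. Hence $F=\tilde F$.
\end{proof}

\begin{remark}\label{rem:growth}
Let $\rho=1$ and let $j\ge3$ be odd. For any numerator the left-hand side of \eqref{eq:moments} is
\[
 \int_0^\infty f\Big(\frac j6(f')^{j-1}f'''+\frac{j(j-1)}8(f')^{j-2}(f'')^2\Big)dx,
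\]
which grows at most exponentially in $j$. By \eqref{eq:depth2} the right-hand side is a fixed affine function of the values in depth two. Multiply the series of $\z_+^P$ by $\exp\sum_j\varepsilon_j[X_{-1},X_{-j}]$. This preserves the hypotheses of Theorem \ref{theo:class} b), and it changes the $j$-th affine function by $(1-j)(j+3)\varepsilon_j/B_{j+3}$. For rapidly growing $\varepsilon_j$ the new character is not of the form $\z_+^{\tilde P}$ for any numerator $\tilde P$.
\end{remark}

\section{Proof of Theorem \ref{theo:t}}
\label{sec:proof3}

In this section $f(x)=e^{-tx}(1-e^{-x})$. As in \cite[Section 5]{EMS}, summing geometric series gives, for $k_1,\ldots,k_n\in\bN$,
\begin{equation}\label{eq:closed}
 \psi^\bP(y_{-k_1}\cdots y_{-k_n})=z^{-|\bk|}\sum_{l_1,\ldots,l_n}\prod_{j=1}^n\binom{k_j}{l_j}\frac{(-1)^{l_j}}{e^{z\mu_j}-1},\qquad\mu_j:=\sum_{i\le j}(l_i+k_it).
\end{equation}
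So the values $\z_+^{(t)}$ lie in $\bQ(t)$, and their finite poles lie in $\bQ\cap[-1,0]$. Replacing $t$ by $-1-t$ and $l_j$ by $k_j-l_j$ in \eqref{eq:closed} has the same effect as replacing $z$ by $-z$. Therefore
\begin{equation}\label{eq:sym}
 \z_+^{(-1-t)}=\z_+^{(t)}.
\end{equation}

\begin{lemma}\label{lem:zero}
No value $\z_+^{(t)}(\bk)$ has a pole at $t=0$.
\end{lemma}

\begin{proof}
We show that \eqref{eq:fact} is bounded for $0<t\le1$. The factor $V(1)$ is bounded by Lemma \ref{lem:fact}. By \eqref{eq:rules} it suffices to bound $W_+(1)$.

For $j\ge0$ put $\varphi_j(x):=t^je^{-tx}+e^{-x}$. Uniformly in $0<t\leq1$ and $x\ge1$ we have
\[
 f^{(j)}=O(\varphi_j),\qquad\varphi_i\varphi_j\le3\varphi_{i+j},\qquad\int_x^\infty\varphi_{j+1}=\varphi_j(x).
\]
Say that a function of $(t,x)$ with values in $\bA[z,z^{-1}]$ has \emph{type} $i$ if its coefficient of $z^eX_\bk$ is $O(\varphi_{e-|\bk|+i})$, and vanishes when this index is negative. Types add under multiplication. By the formula for $e$ in \eqref{eq:terms}, the function $\omega$ has type $1$. From $W=W_-^{-1}W_+$ and $\partial_xW=-W\omega$ we obtain
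\[
 \partial_xW_+=-\big((\Id-\pi)(W_+\omega W_+^{-1})\big)W_+,\qquad W_+(\infty)=1.
\]
Suppose that $W_+-1$ has type $0$ in lengths less than $p$. Then in length $p$ the right-hand side has type $1$ and contains only powers $z^e$ with $e\ge0$. Integration shows that $W_+-1$ has type $0$ in length $p$. By induction $W_+(1)$ is bounded.
\end{proof}

\begin{lemma}\label{lem:half}
For $k=4$ and $l=2$ the function $\z_+^{(t)}(u_3)$ has a double pole at $t=-\frac12$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:explicit} we have to examine $[z^{14}]\int_0^\infty f^4\Sigma^3dx$. Put $t=\delta-\frac12$, $E=e^{-2\delta x}$ and $\xi=e^x$, so that $f^2=E(\xi-2+\xi^{-1})$. The integral is computed, as a rational function of $\delta$, by the rule $E^j\xi^i\mapsto1/(2j\delta-i)$. With $\vartheta(\mu):=\frac z2\coth\frac{z\mu}2$ we have
\[
 \Sigma=-\frac1\delta+\frac{4\delta}{4\delta^2-1}+E\big(\vartheta(1-2\delta)\xi+2\vartheta(2\delta)+\vartheta(-1-2\delta)\xi^{-1}\big).
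\]
Let $\theta:=\vartheta(1)$, and note that $\vartheta'(1)=z^2/4-\theta^2$. Expanding the coefficients of $E^j\xi^i$ in $\delta$ gives
\[
 \Sigma=\frac{E-1}\delta+\theta E(\xi-\xi^{-1})+\delta\big(2\theta^2E(\xi+\xi^{-1})+Q\big)+O(\delta^2),
\]
where $Q$ has degree two in $z$.

We go through the terms of $f^4\Sigma^3$. The term in $\delta^{-3}$ does not contain $z^{14}$. The term in $\delta^{-2}$ has no $\xi^0$-component and is divisible by $(E-1)^2$, so its integral is $O(1)$. Terms without a pole in $\delta$ have integrals $O(\delta^{-1})$, and so do the components with $i\ne0$ of the term in $\delta^{-1}$. Up to terms of degree at most two in $z$, the remaining component is
\[
 \frac{3\theta^2}\delta\big(-10(E-1)E^4-16(E-1)^2E^3\big).
\]
Its integral is $3\theta^2\delta^{-2}(\frac{10}{40}-\frac{16}{60})=-\theta^2/(20\delta^2)$. Since $[z^{14}]\theta^2=-[z^{14}]\vartheta'(1)=-13B_{14}/14!$, we find
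\[
 \z_+^{(t)}(u_3)=\frac{13B_{14}}{20\cdot14!}\,\delta^{-2}+O(\delta^{-1}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:t}]
By \eqref{eq:sym} the values lie in $\bQ(t^2+t)$. For $t>0$ we may replace $f(x)$ by $tf(x/t)=xe^{-x}\int_0^1e^{-sx/t}ds$, by Lemma \ref{lem:neg}. As $t\to\infty$, the function $\eta_{-1}$ then tends to $e^{-x}$ in the Schwartz topology. By Lemma \ref{lem:fact} the values converge to those of $f(x)=xe^{-x}$, for which $m^k$ is regularised as $m^ke^{-kzm}$. At strictly negative arguments these are the values of Guo and Zhang \cite{GZ}; see also \cite[Theorem 5.5]{GPXZ}. This proves a).

By a), Lemma \ref{lem:zero} and \eqref{eq:sym}, all poles lie in $\bQ\cap(-1,0)$. For even $w$, Euler's beta integral gives
\[
 \int_0^\infty f^{w-1}f^{(w+1)}dx=\frac{(w-1)!}w\cdot\frac{(t+1)^w-t^w}{(wt+1)(wt+2)\cdots(wt+w-1)}.
\]
The only real zero of the numerator is $-\frac12$. By \eqref{eq:depth2}, every other point of $\bQ\cap(-1,0)$ is a pole of some $\z_+^{(t)}(1-w,-1)$. The point $-\frac12$ is covered by Lemma \ref{lem:half}.
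\end{proof}

\section{Numerical examples}
\label{sec:num}

\begin{example}
Integration by parts gives $\int_0^\infty f(f^3)^{(5)}dx=\frac92+15\int_0^\infty ff'(f'')^2dx$. For $P(v)=v$ the last integral is $\frac{13}{140}$, and $\z_+^{(1)}(-1,-3)=\frac{121}{94080}$ by \cite{EMS}. This fixes the constant in \eqref{eq:depth2}. For every numerator we get
\[
 \z_+^P(-1,-3)=\frac5{4032}+\frac1{2016}\int_0^\infty f\,f'\,(f'')^2\,dx.
\]
For $f(x)=xe^{-x}$ the integral is $\frac3{32}$. We recover the Guo--Zhang value $\frac{83}{64512}$ listed in \cite{EMSZ}.
\end{example}

\begin{example}
The quasi-shuffle product gives $\z_+^\bP(-2,-2)=0$. So \eqref{eq:refl} yields
\[
 \z_+^\bP(-1,-1,-2)=-\tfrac12\,\z_+^\bP(-1,-3)
\]
for every model. In particular $\z_+^{(1)}(-1,-1,-2)=-\frac{121}{188160}$. By the proof of Corollary \ref{cor:proper}, this relation fails for some solutions of the renormalisation problem.
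\end{example}

\begin{example}
The model with $P_k(v)=v^{|k|t}$ for $k\neq0$ and $P_0(v)=v^t$ extends $\z_+^{(t)}$ to all integer arguments. Subtracting $\sum_me^{-zm}/m=T+O(z)$ from $\psi^\bP(y_1)$ leaves a Riemann sum, and we obtain
\[
 \z_+^\bP(1)=\int_0^\infty\Big(\frac{e^{-tx}}{1-e^{-x}}-\frac{e^{-x}}x\Big)dx.
\]
This is minus the digamma function at $t$. So for this model rationality in $t$ does not persist at positive arguments.
\end{example}

\subsection*{Conclusion}

At negative integers, the nested $q$-series \eqref{eq:nested} satisfy the quasi-shuffle product exactly when their numerators are the powers of one function $P$. Every such choice is compatible with the meromorphic continuation, and polynomials $P$ which are not related by a rescaling of $\log q$ give different values. This answers the questions of \cite{EMS} for these series. At arbitrary integers, $q$-regularisation produces on each finite set of arguments precisely the orbit $\cR\star\zMP$, which is a proper part of the torsor of \cite{EMSZ}. We have not decided whether Theorem \ref{theo:class} c) has an analogue for numerators that are not polynomials.

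\end{document}
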